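\documentclass{article}

\usepackage[square,numbers]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{experiment}[theorem]{Random Experiment}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\load}{\mathrm{load}}

\title{The Combinatorial Santa Claus Problem Revisited or:\\ Good Matchings from Random Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study hypergraphs in which every hyperedge consists of one player and a set of resources. An $\alpha$-relaxed perfect matching gives each player a $(1/\alpha)$-fraction of the resources in one of its hyperedges and uses no resource twice. Bamas, Garg, and Rohwedder proved that regular, possibly non-uniform, hypergraphs with $n$ resources and sufficiently large hyperedges have such a matching for $\alpha=O(\log\log n)$. Li recently obtained a constant $\alpha$ from the partial resampling framework of Harris and Srinivasan.

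We give an elementary proof, about a page long, that every player can receive $\lfloor |C|/9\rfloor$ resources from one of its hyperedges $C$. It consists of a union bound, an induction on the number of players, and an application of Hall's theorem. A short additional argument finds the matching in expected polynomial time.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $m$ \emph{players} and $R$ a set of $n\ge1$ \emph{resources}. We consider a hypergraph $\mathcal H=(P\cup R,\C)$ whose hyperedges, called \emph{configurations}, each consist of one player and some resources. Parallel copies are allowed and count as different configurations. We write $\C_i$ for the configurations of player $i$. Sizes, intersections, and unions of configurations always refer to their resources only. An \emph{$\alpha$-relaxed perfect matching} consists of a configuration $K_i\in\C_i$ for each player $i$ and pairwise disjoint sets of resources $A_i\subseteq K_i$ with $|A_i|\ge|K_i|/\alpha$. The Combinatorial Santa Claus problem asks for such a matching with the smallest possible $\alpha$.

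For hypergraphs that are both uniform and regular, Bansal and Sviridenko~\cite{BS} showed that a doubly logarithmic $\alpha$ suffices, and Feige~\cite{Feige} reduced this to a constant. Bamas, Garg, and Rohwedder~\cite{BGR} removed uniformity. Their main theorem assumes that, for some $\ell\ge1$, every player lies in exactly $\ell$ configurations and every resource in at most $\ell$. We call such hypergraphs \emph{regular}. The theorem provides, in randomized polynomial time, an $\alpha$-relaxed perfect matching for some $\alpha=O(\log\log n)$ whenever all configurations have size at least $\alpha$. They also showed that an assumption on the sizes is necessary. Their proof samples a hierarchy of resource sets, applies the Lov\'asz Local Lemma across the hierarchy, and lifts an assignment from level to level by a flow argument.

The simplest earlier proof that we know of is due to Li~\cite[Lemmas 4.2 and 4.3]{Li}. It allows weighted resources, and in the present setting it gives each player $|K_i|/32-1$ resources, so it already achieves $\alpha=O(1)$. Its selection step is derived from the partial resampling framework of Harris and Srinivasan~\cite{HS}. That framework extends the algorithm of Moser and Tardos~\cite{MT}, and its analysis uses a resampling table, witness trees with two kinds of dependency, a bound on the probability of each tree, and an enumeration of the trees.

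Our contribution is a direct proof that needs no local lemma, resampling theorem, or concentration bound. It uses regularity only through the fact that $x_C=1/\ell$ satisfies
\begin{equation}\label{eq:LP}
 \sum_{C\in\C_i}x_C=1\quad\text{for all }i\in P,\qquad
 \sum_{C\in\C:\,j\in C}x_C\le1\quad\text{for all }j\in R,\qquad x\ge0 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $\mathcal H$ is regular or, more generally, that \eqref{eq:LP} has a solution $x$. Then there are configurations $K_i\in\C_i$ and pairwise disjoint sets of resources $A_i\subseteq K_i$ such that
\[
 |A_i|=\lfloor |K_i|/9\rfloor\qquad\text{for all }i\in P .
\]
If every configuration has size at least $9$, they form a $17$-relaxed perfect matching. Given $\mathcal H$ and a rational $x$, they can be found in expected polynomial time.
\end{theorem}

The second assertion follows from the first, since $\lfloor s/9\rfloor\ge s/17$ for all integers $s\ge9$. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{BGR}, including its algorithmic part.

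\paragraph*{Overview of techniques.}
As in~\cite{BGR}, we look for one configuration per player such that each of them has a small total intersection with the smaller selected ones. We call this total its load. Loads of at most four times the size are enough to verify Hall's condition.

We add the players one at a time. The difficulty is that a configuration $K$ may be exactly at its load limit, so that even a tiny intersection with a new configuration $C$ overloads it. We avoid this by making the limit of $K$ a uniformly random number between $0$ and $4|K|$. The chance that $C$ pushes $K$ across its limit is then at most proportional to $|C\cap K|$, whatever else has been selected. A constraint on a long sum therefore behaves like a collection of conflicts between pairs, and a standard induction handles those. The random limits and the resulting inequality, Lemma~\ref{lem:key}, are the new ingredient.

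\paragraph*{Other related work.}
The induction in Section~\ref{sec:selection} is a weighted form of the one that Wanless and Wood~\cite{WW} give for independent transversals. Their argument follows Rosenfeld's counting method~\cite{Rosenfeld} and is a relative of the original proof of the local lemma~\cite{EL}. Treating an overload as a conflict between just two choices is central to Li's proof~\cite{Li}, where a partial resampling step redraws the pair. The analysis of our algorithm follows the entropy compression approach to backtracking~\cite{Moser,GKM}; see~\cite{AIS} for a general theory. In the uniform case, Feige's proof was made constructive in~\cite{HSS}, and local search gives better constants~\cite{AFS}. The result of~\cite{BGR} was extended to weighted resources in~\cite{BGR21}.

\section{Matchings in regular hypergraphs}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Fix a solution $x$ of \eqref{eq:LP} and a total order $\prec$ on $\C$ that sorts the configurations by non-decreasing size. A \emph{selection} is a set $\K\subseteq\C$ with at most one configuration of each player. It \emph{covers} the players of these configurations. We write $+$ and $-$ for adding and removing a single element. The \emph{load} of $K\in\K$ is
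\[
 \load_\K(K)=\sum_{K'\in\K:\,K'\prec K}|K\cap K'| .
\]

\begin{experiment}\label{exp:thresholds}
Every configuration $K\in\C$ independently draws a threshold $\theta_K$ uniformly from $\{0,1,\dots,4|K|\}$.
\end{experiment}

Call a selection $\K$ \emph{good} if $\load_\K(K)\le\theta_K$ for all $K\in\K$, and let
\[
 W(\K)=\P[\K\text{ is good}].
\]
Note that $W(\emptyset)=1$, and that every subset of a good selection is good. Finally, put
\[
 w(C,K)=\frac{|C\cap K|}{4|C|+1}\qquad\text{and}\qquad \varepsilon=\frac{n}{4n+1}.
\]
By \eqref{eq:LP}, each resource of $C$ contributes at most $1$ to $\sum_K x_K|C\cap K|$. Hence every $C\in\C$ satisfies
\begin{equation}\label{eq:degree}
 \sum_{K\in\C}x_K\,w(C,K)\le\frac{|C|}{4|C|+1}\le\varepsilon<\frac14 .
\end{equation}

Section~\ref{sec:thresholds} bounds the drop in $W$ when a configuration is added. Section~\ref{sec:selection} deduces that all players can be covered with small loads, and Section~\ref{sec:assignment} distributes the resources. This completes the existence proof. The algorithm is in Section~\ref{sec:algorithm}.

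\subsection{A property of random thresholds}\label{sec:thresholds}

\begin{lemma}\label{lem:key}
Let $\K$ be a selection and let $C$ be a configuration of a player not covered by $\K$. Then
\[
 W(\K)\le W(\K+C)+\sum_{K\in\K}w(C,K)\,W(\K-K).
\]
\end{lemma}

\begin{proof}
If $\K$ is good and $\K+C$ is not, then the violated threshold belongs to some $K\succ C$ in $\K$ or to $C$ itself.

Fix $K\in\K$ with $K\succ C$. For $\K$ to be good and the threshold of $K$ to be violated in $\K+C$, we need that $\K-K$ is good and that
\[
 \load_\K(K)\le\theta_K<\load_\K(K)+|C\cap K| .
\]
The first event does not involve $\theta_K$, and the second allows at most $|C\cap K|$ values of $\theta_K$. Since $|K|\ge|C|$, the probability of both is at most
\[
 \frac{|C\cap K|}{4|K|+1}\,W(\K-K)\le w(C,K)\,W(\K-K).
\]

The threshold of $C$ is violated when $\theta_C<\sum_{K\in\K:\,K\prec C}|C\cap K|$. This is independent of $\K$ being good, so the probability of both is at most
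\[
 \sum_{K\in\K:\,K\prec C}w(C,K)\,W(\K)\le\sum_{K\in\K:\,K\prec C}w(C,K)\,W(\K-K).
\]
A union bound gives the lemma.
\end{proof}

\subsection{Selection of configurations}\label{sec:selection}

\begin{lemma}\label{lem:selection}
Some selection $\K$ covers all players and satisfies $\load_\K(K)\le4|K|$ for all $K\in\K$.
\end{lemma}

\begin{proof}
For $S\subseteq P$ define
\[
 Z(S)=\sum_{\K\text{ covering exactly }S}W(\K)\prod_{K\in\K}x_K .
\]
We prove by induction on $|S|$ that $Z(S+i)\ge Z(S)/2$ for every player $i\notin S$. Multiply the inequality of Lemma~\ref{lem:key} by $x_C\prod_{K\in\K}x_K$, and sum over all $C\in\C_i$ and all selections $\K$ covering exactly $S$. As $\sum_{C\in\C_i}x_C=1$, this yields
\[
 Z(S)\le Z(S+i)+\sum_{C\in\C_i}x_C\sum_{h\in S}\sum_{K\in\C_h}x_K\,w(C,K)\,Z(S-h).
\]
The last term is zero if $S=\emptyset$. Otherwise the induction hypothesis gives $Z(S-h)\le2Z(S)$, so by \eqref{eq:degree} the last term is at most $\frac14\cdot2Z(S)$. In both cases $Z(S+i)\ge Z(S)/2$.

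Since $Z(\emptyset)=1$, we get $Z(P)\ge2^{-m}>0$. Hence some selection covering $P$ is good for some outcome of the thresholds. It has the required loads because $\theta_K\le4|K|$.
\end{proof}

\subsection{Assignment of resources to configurations}\label{sec:assignment}

\begin{lemma}\label{lem:assignment}
Let $\K$ be a selection with $\load_\K(K)\le4|K|$ for all $K\in\K$. Then each $K\in\K$ can be given $\lfloor|K|/9\rfloor$ of its resources so that no resource is used twice. Such an assignment can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\F\subseteq\K$, let $d_j$ be the number of configurations in $\F$ that contain resource $j$, and put $s=\sum_jd_j=\sum_{K\in\F}|K|$. Then
\[
 \sum_jd_j^2=\sum_{K,K'\in\F}|K\cap K'|=s+2\sum_{K\in\F}\load_\F(K)\le9s .
\]
By the Cauchy--Schwarz inequality, $s^2\le|\bigcup\F|\cdot9s$. Therefore $|\bigcup\F|\ge s/9\ge\sum_{K\in\F}\lfloor|K|/9\rfloor$. This is Hall's condition for the bipartite graph that joins $\lfloor|K|/9\rfloor$ copies of each $K\in\K$ to the resources of $K$. A maximum matching in this graph thus covers all copies and is the desired assignment.
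\end{proof}

Lemmas~\ref{lem:selection} and~\ref{lem:assignment} prove the existence statement of Theorem~\ref{thm:main}.

\subsection{Selection in polynomial time}\label{sec:algorithm}

It remains to find a selection $\K$ that covers $P$ and has $W(\K)>0$. We can evaluate $W$ efficiently, since
\[
 W(\K)=\prod_{K\in\K}\max\Big\{0,\;1-\frac{\load_\K(K)}{4|K|+1}\Big\}.
\]
The algorithm reads the right-hand side of Lemma~\ref{lem:key} as a list of moves. Fix an order of the players and let $w_i(K)=\sum_{C\in\C_i}x_C\,w(C,K)$.

\begin{experiment}\label{exp:walk}
Start from $\K=\emptyset$. While some player is uncovered, let $i$ be the first such player and make one of the following moves:
\begin{itemize}
 \item insert some $C\in\C_i$, a move with coefficient $x_C$;
 \item delete some $K\in\K$, a move with coefficient $w_i(K)$.
\end{itemize}
A move with coefficient $a$ that leads to $\K'$ is taken with probability proportional to $a\,W(\K')$.
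\end{experiment}

Averaging Lemma~\ref{lem:key} over $C\in\C_i$ with weights $x_C$ shows that the numbers $a\,W(\K')$ sum to at least $W(\K)$. So the walk is well defined, it visits only selections with $W>0$, and each move has probability at most $a\,W(\K')/W(\K)$.

\begin{lemma}\label{lem:walk}
Random Experiment~\ref{exp:walk} makes $N$ or more moves with probability at most $2^N\varepsilon^{(N-m)/2}$.
\end{lemma}

\begin{proof}
Along any sequence of $N$ moves the ratios $W(\K')/W(\K)$ telescope. Since $W(\emptyset)=1$ and $W\le1$, the probability of the sequence is at most the product of its coefficients. We sum these products in two stages.

First fix the set of covered players after each move. What remains free is the configuration used at each insertion, and the sum factorizes over these choices. An insertion for player $h$ that is not undone within the $N$ moves contributes $\sum_{K\in\C_h}x_K=1$. An insertion that is undone when $i$ is the first uncovered player contributes, together with that deletion,
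\[
 q_{ih}=\sum_{K\in\C_h}x_K\,w_i(K).
\]
We are left with one factor $q_{ih}$ per deletion. By \eqref{eq:degree}, $\sum_hq_{ih}\le\varepsilon$ for every $i$.

Now fix only which of the $N$ moves are deletions, and let $D$ be their number. The sets of covered players are then determined by the deleted players $h_1,\dots,h_D$. Moreover, the player $i$ at the $t$-th deletion is determined by $h_1,\dots,h_{t-1}$. Summing over $h_D,h_{D-1},\dots,h_1$ in this order gives at most $\varepsilon^D$. After the $N$ moves $N-2D\le m$ players are covered, so $D\ge(N-m)/2$. There are at most $2^N$ ways to place the deletions, and the lemma follows.
\end{proof}

The bound in Lemma~\ref{lem:walk} equals $2^m(4\varepsilon)^{(N-m)/2}$, and $4\varepsilon=1-1/(4n+1)$. Hence the expected number of moves is $O(mn)$. The probabilities of the moves are rationals computable in polynomial time, so each move takes expected polynomial time. The final selection covers $P$ and has $W>0$, so Lemma~\ref{lem:assignment} applies to it. This completes the proof of Theorem~\ref{thm:main}.

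\section{Combinatorial Santa Claus with large hyperedges}

As in~\cite[Section 3]{BGR}, the theorem yields an approximation algorithm for hypergraphs that need not be regular.

\begin{corollary}
Let $\beta\ge1$ be rational and suppose that every configuration has size at least $9\beta$. In expected polynomial time one can either certify that no $\beta$-relaxed perfect matching exists or find a $17\beta$-relaxed perfect matching.
\end{corollary}

\begin{proof}
Let $k_C=\lceil|C|/\beta\rceil\ge9$. Consider the linear program with variables $y_C$ and $z_{Cj}$, for $C\in\C$ and resources $j\in C$, and constraints
\[
 \sum_{C\in\C_i}y_C=1,\qquad \sum_{j\in C}z_{Cj}=k_C\,y_C,\qquad \sum_{C:\,j\in C}z_{Cj}\le1,\qquad 0\le z_{Cj}\le y_C .
\]
A $\beta$-relaxed perfect matching gives an integral solution, so we are done if the program is infeasible.

Otherwise take a solution and apply systematic sampling~\cite{Madow} to each $C$ with $y_C>0$. That is, cut $[0,k_C)$ into half-open intervals of lengths $z_{Cj}/y_C\le1$, draw $u\in[0,1)$ uniformly, and take the resources whose intervals meet $u+\mathbb Z$. This set has exactly $k_C$ elements and contains $j$ with probability $z_{Cj}/y_C$. It changes only when $u$ passes the fractional part of an endpoint, so we can list its at most $|C|$ outcomes. Replace $C$ by these outcomes, each with $x$-value equal to $y_C$ times its probability. The result satisfies \eqref{eq:LP}. By Theorem~\ref{thm:main}, every player receives $\lfloor k_C/9\rfloor\ge k_C/17\ge|C|/(17\beta)$ resources from one of its original configurations $C$.
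\end{proof}

\section{Conclusion}

Random thresholds reduce the theorem of Bamas, Garg, and Rohwedder to one inequality and a short induction, with a constant in place of $O(\log\log n)$. We treated unit weights, as in~\cite{BGR}, but the argument does not depend on them.

\begin{remark}{\rm
Suppose that each configuration $C$ has weights $a_C(j)\in[0,\delta]$ on its resources, with sum $1$. Following the rule of~\cite{Li}, let each resource $j$ rank the configurations containing it by decreasing $a_C(j)$, with ties broken in a fixed way. Let $\lambda(K,C)$ be the $a_K$-weight of the resources in $K\cap C$ that rank $C$ before $K$. Define $\load_\K(K)=\sum_{C\in\K-K}\lambda(K,C)$ and draw the thresholds uniformly from $[0,5]$. The same union bound proves Lemma~\ref{lem:key} with
\[
 w(C,K)=\frac{\lambda(K,C)+\lambda(C,K)}5\le\frac15\sum_{j\in C\cap K}a_C(j),
\]
and $\sum_Kx_K\,w(C,K)\le1/5$ by \eqref{eq:LP}. Sections~\ref{sec:selection} and~\ref{sec:algorithm}, with $\varepsilon=1/5$, then give a selection covering $P$ with all loads at most $5$.

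Give a share $\max\{0,10-r\}/55$ of resource $j$ to the selected configuration that has $r$ selected predecessors in the ranking of $j$. The shares of each resource sum to at most $1$, and each $K$ receives weight at least $(10-\load_\K(K))/55\ge1/11$. A fractional assignment with additive values can be rounded in polynomial time so that every player loses at most its largest value of a single resource~\cite{BD}. So every player retains weight at least $1/11-\delta$, compared with $1/32-\delta$ in~\cite[Lemma 4.3]{Li}.}
\end{remark}

We do not know the smallest constant that can replace $9$ in Theorem~\ref{thm:main}. It would also be interesting to find an equally short deterministic algorithm.

\end{document}
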